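\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\w}{\widetilde}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\newcommand{\step}[1]{\paragraph{\underline{#1}}}

\title{Recognising Sylow Subgroups of Class Two in Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be a prime and $P$ a Sylow $p$-subgroup of a finite group $G$. We prove that the character table of $G$ determines whether $P$ has nilpotency class two, and that in this case it also determines the orders of the centre and the derived subgroup of $P$. In particular, extraspecial Sylow subgroups can be recognised from the character table. This takes the solution of Brauer's question on abelian Sylow subgroups to the next nilpotency class, for all finite groups and all primes.
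\end{abstract}

\section{Introduction}

What does the character table of a finite group $G$ know about a Sylow $p$-subgroup $P$? This is Problem 12 on Brauer's list \cite{Brauer}, where the question of whether $P$ is abelian is singled out. That question was answered by Camina and Herzog for $p=2$ \cite{CamHer}, and by Kimmerle and Sandling for all primes \cite{KS}. Later Navarro and Tiep \cite{NT}, Brough \cite{Brough}, and Navarro, Solomon and Tiep \cite{NST} showed that the class sizes of the $p$-elements already decide it, apart from exceptions for $p=3$ and $5$.

The next case is nilpotency class two. The class of a $p$-group is easily found from its own character table, by repeatedly factoring out the centre. However $Z(P)$ is rarely normal in $G$, and the table of $G$ does not determine the table of $P$ \cite{MS}. We show that class two can be recognised nevertheless.

\begin{df}
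Two finite groups $G$ and $\w G$ have the same character table if there are bijections $\chi\mapsto\w\chi$ between their irreducible characters and $x^G\mapsto\w x^{\w G}$ between their conjugacy classes such that $\w\chi(\w x)=\chi(x)$ for all $\chi$ and $x$. Nothing is assumed about power maps.
\end{df}

\begin{thm}[\textbf{Main Theorem}]\label{Main}
Let $G$ and $\w G$ be finite groups with the same character table, let $p$ be a prime, and let $P$ and $\w P$ be Sylow $p$-subgroups of $G$ and $\w G$. If $P$ has nilpotency class at most two, then
\begin{enumerate}
\item $\w P$ has the same nilpotency class as $P$;
\item $|\w P'|=|P'|$; and
\item $|Z(\w P)|=|Z(P)|$.
\end{enumerate}
\end{thm}

\begin{cor}
The character table of a finite group determines whether its Sylow $p$-subgroups are extraspecial, and whether they have derived subgroup of order $p$.
\end{cor}

The closest earlier work is that of Navarro and Sambale \cite{NS}. They proved that the table determines whether $|P:Z(P)|=p^2$ and whether $|P:P'|=p^2$, and they raised the problem of determining $|P'|$ and $|Z(P)|$. Moret\'o and Sambale \cite{MS} then recognised minimal non-abelian Sylow subgroups and those of maximal class. Theorem~\ref{Main} contains the result on $|P:Z(P)|=p^2$, and solves the problem of Navarro and Sambale for all Sylow subgroups of class two.

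Unlike in the abelian case, the isomorphism type of $P$ cannot be recovered, as $D_8$ and $Q_8$ show. Nor can ``class two'' be replaced by ``derived length two'', by an example of Mattarei \cite{Mattarei}. We do not decide whether the theorem holds for class three or more.

Our proof differs from those in \cite{NS,MS} in that no index in $P$ is bounded, so $P$ can act on a chief factor through an arbitrarily large group. Two tools are used to deal with this. The first shows that a decomposition of a chief factor into permuted direct factors can be carried from $G$ to $\w G$; it rests on Egawa's characterisation of the Hamming graphs. The second uses block theory to carry over information about the centraliser of a $p$-element. We rely on the Classification of Finite Simple Groups, in particular on the work of Walter \cite{Walter} and of Gilman and Gorenstein \cite{GG} (see also \cite{vB}), and on the classification of quadratic pairs.

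We call a $p$-element \emph{$p$-central} if its class size is coprime to $p$, that is, if it lies in the centre of a Sylow $p$-subgroup. A group $S$ acts \emph{quadratically} on an abelian group $V$ if $[V,S]\leq C_V(S)$; trivial action is allowed. Modules are written additively. Other notation is standard.

\section{Preliminary results}

Throughout, $G$ and $\w G$ have the same character table. For $x\in G$ we write $\w x$ for an element of the corresponding class, and for $X\unlhd G$ we write $\w X$ for the corresponding normal subgroup. A number or property is \emph{shared} if it is the same for $G$ and $\w G$ under this correspondence.

It is well known that class sizes, class multiplication constants, the lattice and orders of the normal subgroups, the tables of the quotients, and the $p$-blocks with their defects are shared. The correspondence also respects $p$-parts and $p'$-parts of elements \cite[8.20, 8.21]{Isaacs}.

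Lemmas~\ref{Cent}--\ref{Split} collect some further elementary facts. Propositions~\ref{Hamming} and \ref{Blocks} are the two tools mentioned in the introduction. First we recall the results of Kimmerle and Sandling.

\begin{thm}[\cite{KS}]\label{KSthm}
Corresponding chief factors of $G$ and $\w G$ are isomorphic. If $P$ is abelian then $\w P\cong P$, and $O^{p'}(G/O_{p'}(G))$ is the direct product of an abelian $p$-group and non-abelian simple groups.
\end{thm}

\begin{lm}\label{Cent}
\begin{enumerate}
\item If $X\unlhd G$ and $y\in G$ has order coprime to $|X|$, then $|C_X(y)|$ is shared.
\item The centralisers of corresponding chief factors correspond, and so do $F^*(G)$ and $F^*(\w G)$.
\item If $O_{p'}(G)=1$, then $Z(O^{p'}(G))$ and $Z(O^{p'}(\w G))$ correspond.
\end{enumerate}
\end{lm}
\begin{proof}
Part 1 follows from $|C_G(y)|=|C_X(y)||C_{G/X}(yX)|$.

Let $N$ be a minimal normal subgroup. If $N$ is an $r$-group for a prime $r$, then $C_G(N)$ is the largest normal subgroup whose $r'$-elements centralise $N$. Otherwise it is the largest normal subgroup not containing $N$. As $F^*(G)$ is the intersection of the groups $XC_G(X/Y)$ over all chief factors $X/Y$, part 2 follows.

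Finally, $Z(O^{p'}(G))$ is the largest normal $p$-subgroup which consists of $p$-central elements and is centralised by the $p'$-elements of $O^{p'}(G)$.
\end{proof}

Let $N\unlhd G$. Two irreducible characters of $G$ lie over the same $G$-orbit on $\Irr(N)$ exactly when their restrictions to $N$ are proportional. Thus these orbits correspond to the $\w G$-orbits on $\Irr(\w N)$.

For $\chi\in\Irr(G)$ over $\theta\in\Irr(N)$, let $\pi_\chi$ be the part of $\chi\overline\chi$ which has $N$ in its kernel. This character is shared. It is afforded by the $N$-endomorphisms of a module for $\chi$, and so is induced from the inertia group $G_\theta$. If $\chi$ is induced from an extension of $\theta$ to $G_\theta$, then $\pi_\chi=(1_{G_\theta})^G$.

\begin{lm}\label{Orbits}
\begin{enumerate}
\item If the characters in two corresponding orbits extend to their inertia groups, then the permutation characters on these orbits correspond.
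\item Let $N$ be a minimal normal $p$-subgroup. The property $P'\cap N=[N,P]$ is shared. If $[N,P]=1$, then $|P'\cap N|$ is shared.
\end{enumerate}
\end{lm}
\begin{proof}
For part 1, take $\pi_\chi$ with $\chi$ of least degree over the orbit.

In part 2 the orbit under $\chi$ has length $\chi(1)^2/[\chi_N,\chi_N]$, which is shared. A $P$-invariant $\lambda\in\Irr(N)$ is trivial on $P'\cap N$ if and only if it lies under a character of $G$ of $p'$-degree. Indeed, if $\lambda$ extends to $\mu\in\Irr(P)$, then $\mu^G$ has a constituent of $p'$-degree. Conversely, the restriction to $P$ of a Clifford correspondent of $p'$-degree has a linear constituent, and this extends $\lambda$.

Hence $P'\cap N=[N,P]$ if and only if every orbit of $p'$-length lies under a character of $p'$-degree. If $[N,P]=1$, which is shared by Lemma~\ref{Cent}, then $|N:P'\cap N|$ is the number of $\lambda$ lying under such characters.
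\end{proof}

\begin{lm}\label{Split}
Suppose $G=V\rtimes K$ and $\w G=\w V\rtimes\w K$ with $V$ and $\w V$ abelian, and identify $K$ with $G/V$ and $\w K$ with $\w G/\w V$. For $k\in K$ and $z\in V$ the number $|[V,k]\cap z^G|$ is shared. In particular so are $|[V,k]|$ and $|C_V(k)|$.
\end{lm}
\begin{proof}
The $V$-classes in $kV$ are the cosets of $[V,k]$. So a class of $G$ which maps onto $k^K$ has at least $|k^K||[V,k]|$ elements, and $k^G$ attains this bound. If $x\in kV$ lies in any class attaining it, then $x^G\cap kV=x[V,k]$. The number of pairs $x_1,x_2\in x^G$ with $x_1^{-1}x_2\in z^G$ is then $|x^G|\,|[V,k]\cap z^G|$.
\end{proof}

The \emph{weight} of an element, or of an irreducible character, of a direct product $N_1\times\dots\times N_n$ is the number of its non-trivial components.

\begin{prop}\label{Hamming}
Let $N=N_1\times\dots\times N_n$ be a minimal normal subgroup of $G$, where $G$ permutes the $N_i$ and $m=|N_1|>4$. Then $\w N=\w N_1\times\dots\times\w N_n$ for subgroups $\w N_i$ of order $m$ permuted by $\w G$, in such a way that corresponding classes in $N$ and $\w N$, and corresponding orbits on $\Irr(N)$ and $\Irr(\w N)$, have the same weight.
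\end{prop}
\begin{proof}
We may assume $n\geq2$. Let $\Sigma_j$ be the set of elements of weight $j$, which is a union of $G$-classes. The Cayley graph of $N$ with respect to $\Sigma_1$ is the Hamming graph $H(n,m)$, and the $\Sigma_j$ are the spheres about $1$. As the class multiplication constants are shared, the Cayley graph $\Gamma$ of $\w N$ with respect to $\w\Sigma_1$ is distance-regular with the same intersection array, and its spheres are the $\w\Sigma_j$. Egawa proved that for $m\neq4$ the graph $H(n,m)$ is determined by its intersection array \cite{Egawa}. Thus $\Gamma\cong H(n,m)$, and $\Aut(\Gamma)=S_m\wr S_n$ permutes the $n$ parallel classes of lines (maximal cliques).

Now $\w G$ acts on $\Gamma$ by conjugation, and $\w N$ acts by left and by right multiplication. For each of the last two actions, the kernel of $\w N\to S_n$ is normal in $\w G$. It is non-trivial, as $r^n$ does not divide $n!$ for any prime $r$. Hence both actions preserve every parallel class, and so the $n$ lines through $1$ are normal subgroups $\w N_i$ of $\w N$. They generate $\w N$ because $\Gamma$ is connected, and by comparing orders their product is direct. The elements of weight $j$ then form $\w\Sigma_j$.

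Finally, the element $\frac1m\bigl(n+\sum_{x\in\Sigma_1}x\bigr)$ of the group algebra acts as the scalar $n-j$ on any irreducible module lying over a character of weight $j$.
\end{proof}

If the $N_i$ are non-abelian simple, then the $\w N_i$ are the simple factors of $\w N$, by Theorem~\ref{KSthm}.

\begin{cor}\label{Kernel}
Let $N$ be a non-abelian minimal normal subgroup of $G$. The kernels of the actions of $G$ and $\w G$ on the simple factors of $N$ and $\w N$ correspond.
\end{cor}
\begin{proof}
Every non-abelian simple group $T$ has a non-trivial irreducible character which extends to $\Aut(T)$ \cite{BCLP}. This gives $\chi\in\Irr(G)$, over a character of weight one, such that $\pi_\chi$ is the permutation character on the simple factors. As $\w\chi$ also lies over a character of weight one, the kernel of $\pi_{\w\chi}$ normalises every simple factor of $\w N$. The reverse inclusion follows by symmetry.
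\end{proof}

\begin{prop}\label{Blocks}
Suppose $P$ is abelian and $s\in P$. Put $C=C_G(s)$ and $\w C=C_{\w G}(\w s)$, and let $X\unlhd C$ and $Y\unlhd\w C$. Assume that $y\in X$ if and only if $y'\in Y$, whenever $y\in C$ and $y'\in\w C$ are $p'$-elements such that $sy$ corresponds to $\w sy'$. If $C/X$ is a $p'$-group, then $\w C/Y$ has a normal Sylow $p$-subgroup.
\end{prop}
\begin{proof}
Let $f$ be the characteristic function of the union of the classes $(sy)^G$, for $y$ a $p'$-element of $X$. Define $\w f$ on $\w G$ in the same way using $Y$. By assumption $f$ and $\w f$ correspond.

On the $p'$-elements of $C$, the function $y\mapsto f(sy)$ is a multiple of the regular character of $C/X$. It is therefore a combination, with positive coefficients, of all the irreducible Brauer characters of $C/X$. By Brauer's second main theorem, $f$ has a non-zero component in a block $B$ if and only if $B=b^G$ for a block $b$ of $C$ containing one of these Brauer characters. The same holds for $\w f$.

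The Brauer characters of $C/X$ have $p'$-degree and $P\leq C$, so $f$ only involves blocks of maximal defect. Hence so does $\w f$. All subsections of a block with abelian defect groups are major, and therefore every irreducible character of $\w C/Y$ lies in a block of $\w C$ of maximal defect. By Kessar and Malle \cite{KM}, characters in a block with abelian defect groups have height zero. So all irreducible characters of $\w C/Y$ have $p'$-degree, and the It\^o--Michler theorem \cite{Michler} gives the result.
\end{proof}

\section{Simple groups}

Here we record what is needed about simple groups whose Sylow $p$-subgroups have class at most two, and about quadratic modules. Facts on automorphisms, Schur multipliers and subgroups are taken from \cite{Atlas,GLS}. We write $PSL^\epsilon$ for $PSL$ if $\epsilon=1$ and for $PSU$ if $\epsilon=-1$.

\begin{lm}\label{SimpleOdd}
Let $p$ be odd, and let $T$ be a non-abelian simple group with a Sylow $p$-subgroup $Q$ of class at most two. Then $\Out(T)$ has cyclic Sylow $p$-subgroups.

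If $p$ divides the order of the Schur multiplier of $T$, then $p=3$ and $Q$ is abelian. Moreover either $|Q|=9$ or $N_T(Q)$ is transitive on $Q\setminus\{1\}$, and every $3$-element of $\Aut(T)$ centralising $Q$ is inner.
\end{lm}
\begin{proof}
There is nothing to prove unless $T=PSL^\epsilon_n(q)$ with $p\mid(n,q-\epsilon)$, or $p=3$ and $T$ is one of
\begin{gather*}
A_6,\ A_7,\ M_{22},\ O'N,\ J_3,\ G_2(3),\\
PSU_4(3),\ \Omega_7(3),\ McL,\ Suz,\ Fi_{22},\ Fi_{24}',\ P\Omega_8^+(q),\ E_6(q),\ {}^2E_6(q).
\end{gather*}
The first four groups satisfy the conclusion, and for $J_3$ and $G_2(3)$ the class of $Q$ is three. The groups in the second row involve $PSU_4(2)$, whose Sylow $3$-subgroup $C_3\wr C_3$ has class three.

Let $T=PSL_n^\epsilon(q)$, and let $p^a$ be the $p$-part of $q-\epsilon$. If $n>p$, then $T$ contains $C_p\wr C_p$, of class $p$. If $n=p$, then a $p$-cycle acts uniserially on the diagonal subgroup of $Q$, so $Q$ has class $a(p-1)-1$. Hence $n=p=3$, $a=1$ and $|Q|=9$. Then $q$ is not a cube, so $PGL_3^\epsilon(q)$ contains a Sylow $3$-subgroup of $\Aut(T)$. This is non-abelian of order $27$.
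\end{proof}

\begin{lm}\label{SimpleTwo}
Let $T$ be a non-abelian simple group with a Sylow $2$-subgroup $Q$ of class at most two.
\begin{enumerate}
\item Suppose $Q$ is abelian. Then $Q$ is elementary abelian, $T$ has one class of involutions and a Schur multiplier of order at most $2$, and $\Out(T)$ is cyclic. If $Q\leq R\leq\Aut(T)$ with $R$ a $2$-group, then $Q$ is a free $\F_2[R/Q]$-module. If $T\leq A\leq\Aut(T)$ with $|A:T|$ even, then $A$ has an orbit of length $2$ on $\Irr(T)$.
\item Suppose $Q$ is non-abelian. Then $Z(Q)=Q'$, and $C_{\Aut(T)}(Q)$ has abelian Sylow $2$-subgroups. A $2$-element of $\Aut(T)$ which normalises $Q$ and centralises $Q/Q'$ acts on $Q$ as an element of $Q$, and is inner unless $Q\cong D_8$.
\end{enumerate}
\end{lm}
\begin{proof}
In part 1, by \cite{Walter} and the identification of the groups of Ree type, $T$ is $J_1$, ${}^2G_2(q)$, $SL_2(2^f)$, or $PSL_2(q)$ with $q\equiv\pm3\pmod 8$. The first assertions are standard, and only the last two families have outer automorphisms of even order. Freeness follows from the normal basis theorem for $SL_2(2^f)$, and from $R\leq D_8$ for $PSL_2(q)$. As $A/T$ is cyclic, by Brauer's permutation lemma it remains to find an orbit of length $2$ on classes. In $PSL_2(q)$ take the non-trivial unipotent classes. In $SL_2(2^f)$, if $A/T$ has fixed field $\F_{2^e}$, take an element with trace in $\F_{2^{2e}}\setminus\F_{2^e}$.

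In part 2, by \cite{GG}, either $Q\cong D_8$ and $T$ is $A_7$ or $PSL_2(q)$ with $q$ odd, or $T$ is $Sz(2^f)$, $PSL_3^\epsilon(2^f)$ or $PSp_4(2^f)$ with $f>1$. In all cases $Z(Q)=Q'$. In the latter groups, the field and graph automorphisms generate a group acting faithfully on $Q/Q'$, and the diagonal automorphisms have odd order. The claims follow for these groups.

An automorphism of $D_8$ which is trivial modulo the centre is inner. Also, a $2$-subgroup of $C_{\Aut(T)}(Q)$ has cyclic image in $\Out(T)$ when $Q\cong D_8$, because $PGL_2(q)$ has dihedral Sylow $2$-subgroups. It meets $T$ inside $Z(Q)$, and so is abelian.
\end{proof}

\begin{lm}\label{Average}
If $p=2$ and $P$ is abelian, then $|x^G\cap P|$ is shared for every $x\in P$. Thus corresponding class functions have the same average over $P$ and over $\w P$.
\end{lm}
\begin{proof}
We may assume $O_{2'}(G)=1$, so that $O^{2'}(G)$ is the direct product of an abelian $2$-group and simple groups $T_i$. Let $\rho(T_i)$ be the proportion of the involutions of $T_i$ lying in a given Sylow $2$-subgroup. By Lemma~\ref{SimpleTwo}, $|x^G\cap P|/|x^G|$ is the product of the $\rho(T_i)$ over those $T_i$ in which $x$ has a non-trivial component. For each non-abelian minimal normal subgroup $N$, the number of such $T_i$ in $N$ is shared, by Proposition~\ref{Hamming} applied to $G/C_G(N)$.
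\end{proof}

\begin{lm}\label{Comp}
Suppose $O_{p'}(G)=1$ and $P$ has class at most two. Let $E$ be a component of $G$ with $Z(E)\neq1$, and put $Q=P\cap E$ and $\overline Q=Q/Z(E)$. Then $P=QC_P(E)$. Moreover, if $\overline Q$ is abelian then $Z(Q)=Z(E)$, and otherwise $Z(\overline Q)=\overline Q'$.
\end{lm}
\begin{proof}
The $p$-group $Z(E)$ lies in $Q'$ by transfer, so there is some $u\in Q\setminus Z(Q)$. If $x\in P$ moved $E$, then $[u,x]=u^{-1}u^x$ would not centralise $Q$ (compare \cite{vB}). So $P$ normalises $E$, and it centralises $Q/Z(Q)$.

If $p$ is odd, then $Z(Q)=Z(E)$ by Lemma~\ref{SimpleOdd}, as $Q/Z(Q)$ is not cyclic. Let $p=2$. If $\overline Q$ is abelian, then $E\cong SL_2(q)$ and $Q\cong Q_8$. The case $\overline Q\cong D_8$ does not occur, as $Q$ would be generalised quaternion of order $16$. In every case Lemmas~\ref{SimpleOdd} and \ref{SimpleTwo} now show that $P$ induces inner automorphisms on $E/Z(E)$, and hence on $E$.
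\end{proof}

\subsection{Quadratic modules}

In this subsection $K$ is a finite group with Sylow $p$-subgroup $S$, and $L=O^{p'}(K)$. A \emph{quadratic module} is a finite abelian $p$-group $V$ on which $K$ acts, such that $S$ acts quadratically and the $K$-conjugates of $C_V(S)$ generate $V$.

By the Frattini argument the $L$-conjugates of $C_V(S)$ already generate $V$. If $V$ is faithful then $O_p(K)=1$. In that case $K$ acts faithfully on $V/pV$, and so $S$ is elementary abelian.

\begin{lm}\label{Green}
Let $U$ be an irreducible quadratic module with $[U,S]\neq0$. If $C_U(S)\neq[U,S]$, then $p=2$ and $N_K(S)$ acts irreducibly on $C_U(S)/[U,S]$.
\end{lm}
\begin{proof}
A fixed vector outside $[U,S]$ spans a trivial direct summand of $U_S$. So $U$ has vertex $S$ and trivial source, and $U_S$ is a permutation module. As the action is quadratic, the orbits on a permutation basis have length at most $2$; thus $p=2$.

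By the Green correspondence, $U_{N_K(S)}=U_0\oplus U_1$, where $U_0$ is an indecomposable module for the $p'$-group $N_K(S)/S$ and $(U_1)_S$ has no trivial summand. Hence $C_U(S)/[U,S]\cong U_0$ is irreducible.
\end{proof}

For odd $p$ we use the classification of quadratic pairs, begun by Thompson and Ho and completed by Chermak \cite{Ch1,Ch2}, in the following form. Suppose a group $H$ acts faithfully and irreducibly on an $\F_p$-space, and is generated by the conjugates of a $p$-subgroup $A\neq1$ acting quadratically. Then either $H$ is quasisimple of Lie type in characteristic $p$, or $|A|=3$. The only simple groups which arise outside the first case are among the $PSU_n(2)$ with $n\geq5$.

We apply this when $A$ is a Sylow subgroup. In the first case $H/Z(H)\cong PSL_2(q)$, as $A$ is elementary abelian. Since $H$ involves $SL_2(p)$ \cite[Theorem 3.8.3]{Gor}, we obtain:
\begin{equation}\label{Pairs}
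\text{$H$ is not simple, and either $|A|=3$, or $H\cong SL_2(q)$ with $q=|A|\geq5$.}
\end{equation}
We also use the fact that a quadratic module for this $SL_2(q)$ without trivial composition factors is a direct sum of natural modules \cite[Chapter I, Section 3]{Tim}.

\begin{prop}\label{QuadOdd}
Let $p$ be odd and let $V$ be a faithful quadratic module. Then $V=C_V(L)\oplus V_1\oplus\dots\oplus V_n$, where the $V_i$ are semisimple $\F_pL$-modules permuted by $K$, and:
\begin{enumerate}
\item $L/C_L(V_i)$ either has Sylow $p$-subgroups of order $3$, or is $SL_2(q)$ for a power $q\geq5$ of $p$;
\item each $s\in S$ either centralises $V_i$, or satisfies $[V_i,s]=C_{V_i}(s)=C_{V_i}(S)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $D\leq S$ and $X=\langle D^L\rangle$. If $D$ acts non-trivially on an $L$-composition factor $U$, then so does $O_{p'}(X)$. Otherwise, by Theorem~\ref{KSthm}, $X$ would act on $U$ as a direct product of non-abelian simple groups, contrary to \eqref{Pairs}. So the decomposition $V=C_V(O_{p'}(X))\oplus[V,O_{p'}(X)]$ separates the composition factors centralised by $D$ from the others.

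It follows that $V=\bigoplus_{D\leq S}V_D$ as an $L$-module, where $C_S(U)=D$ for all composition factors $U$ of $V_D$. The group $K=LN_K(S)$ permutes the $V_D$. Each $V_D$ is a quadratic module for $L$, so $O_p(L/C_L(V_D))=1$ and $D$ centralises $V_D$. In particular $V_S=C_V(L)$. If $D<S$, then $V_D=[V_D,L]$ is elementary abelian, because $p(s-1)=s^p-1=0$ on $V$ for $s\in S$.

If $|S:D|=3$ and $s\in S\setminus D$, then $V_D$ is a module for $\F_3[s]/(s-1)^2$. By Lemma~\ref{Green} its $L$-composition factors are free over this ring. So part 2 holds, and every $L$-submodule has an $S$-invariant complement, and hence an $L$-invariant one.

Otherwise, by \eqref{Pairs}, $L/C_L(V_D)$ is a subdirect product of copies of $SL_2(q)$, where $q=|S:D|$. It is generated by its Sylow $p$-subgroups, which have order $q$, and so it is $SL_2(q)$. Then $V_D$ is a sum of natural modules.
\end{proof}

For $p=2$ we use a theorem of Higman \cite[Theorem 8.2]{Higman}: if $SL_2(2^f)$, $f\geq2$, acts on a $2$-group so that an element of order $3$ has no non-trivial fixed point, then that $2$-group is a direct sum of natural modules.

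\begin{prop}\label{QuadTwo}
Let $p=2$, let $V$ be a faithful quadratic module, and put $M=O_{2'}(L)$.
\begin{enumerate}
\item If $M=1$, then $L$ is a (possibly empty) direct product of groups $SL_2(2^f)$ with $f\geq2$, and $V/C_V(L)$ is a direct sum of natural modules for these factors.
\item If $M\neq1$ and $V$ is an indecomposable $K$-module, then every $K$-section $U$ of $V$ satisfies
\[
\log|[U,S]|=\log|U:C_U(S)|=\frac2{|S|}\sum_{s\in S}\log|[U,s]|.
\]
\end{enumerate}
\end{prop}
\begin{proof}
1. By Theorem~\ref{KSthm}, $L$ is a direct product of simple groups. Let $T$ be one of them, with Sylow subgroup $R=S\cap T$, and let $U$ be a non-trivial $T$-composition factor of $V$.

Suppose $T\not\cong SL_2(2^f)$, and let $1\neq t\in R$. Then $C_T(t)$ is dihedral of order at least $12$, or of the form $C_2\times PSL_2(q)$. It is a maximal subgroup generated by its Sylow $2$-subgroups, and so it centralises $[U,t]$. Hence $[U,t_1]\cap[U,t_2]=0$ for distinct involutions $t_1,t_2\in R$. Choose $1\neq y\in C_T(t)$ of odd order, inverted by some $t'\in R$. As $y$ centralises $[U,t]$, the element $t$ centralises $[U,y]$. So $0\neq[U,y,t']=[U,y,tt']$, a contradiction.

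For $v\in C_V(S)$, the sum of the images of $v$ under a transversal of $S$ in $L$ lies in $C_V(L)$, and is congruent to $|L:S|v$ modulo $[V,L]$. Hence $V=C_V(L)+[V,L]$. Any other factor of $L$ normalises $[V,R]$ and has a Sylow subgroup centralising it, and so centralises $[V,T]$. As $L$ is perfect, $V/C_V(L)$ is therefore the direct sum of the modules $W=[V/C_V(L),T]$, and $C_W(T)=0$.

Take involutions $s\in R$ and $t\in R_1$, for another Sylow subgroup $R_1$ of $T$, such that $st$ has order $3$. Then $T=\langle R,t\rangle=\langle R_1,s\rangle$. Thus $W=[W,R]+[W,R_1]$ and $C_W(s)\cap[W,R_1]=0$, giving $C_W(s)=[W,R]$. So $C_W(s)\cap C_W(t)=0$. Since $s$ acts on the $2$-group $C_W(st)$, this forces $C_W(st)=0$, and Higman's theorem applies.

2. If $M$ were central in $L$, then $L$ would be a perfect central extension of a product of simple groups, and Lemma~\ref{SimpleTwo} would give $M=1$. So $[M,L]\neq1$. The group $K$ permutes the homogeneous components of $V_M$ transitively.

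Suppose some $s\in S$ moves a component $W$. As $S$ centralises $[W,s]$, the $S$-orbit of $W$ has length $2$ and its stabiliser centralises $W$. By transitivity, $4$ does not divide $|K:C_K(W')|$ for any component $W'$. So $S$ induces a group of order at most $2$ on the sum of each of its orbits of components. This decomposition passes to $U$, and the formula is clear on each summand.

Now suppose that $S$, and hence $L$, normalises every component. The group $[M,L]$ acts non-trivially on each of them, and therefore so does the normal subgroup $[M,S]$ of $M$. Thus $U=[U,[M,S]]$. For $D$ of index $2$ in $S$, put $M_D=[C_M(D),S]$ and $U_D=[U,M_D]$. The $M_D$ generate $[M,S]$ \cite[8.3.4]{KurSt}, so $U=\sum_DU_D$.

As $M_D$ lies in the normal closure of $S$ in $C_K(D)$, it centralises $[U,D]$. Hence $U_D\cap[U,D]=0$. In particular $D$ centralises $U_D$, and $Y_D=[U_D,S]$ equals $[U_D,s]$ for all $s\notin D$. For $D'\neq D$ we have $Y_{D'}\leq[U,D]$, so the sum of the $Y_D$ is direct. Therefore
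\[
[U,S]=\bigoplus_DY_D\qquad\text{and}\qquad[U,s]=\bigoplus_{D\not\ni s}Y_D.
\]
This gives the formula for $[U,S]$. The same argument for the dual of $U$ gives the formula for $|U:C_U(S)|$.
\end{proof}

\section{The Main Theorem}

For a minimal normal subgroup $N$ of $G$ we put $Q=P\cap N$ and
\[
c(N)=|C_Q(P)|,\qquad d(N)=|[Q,P]|.
\]
Most of this section is spent on the following result, from which Theorem~\ref{Main} is deduced in Section~\ref{Recover}.

\begin{thm}\label{Mono}
Suppose $G$ has a unique minimal normal subgroup $N$, and that $p$ divides $|N|$. Assume that $P$ and $\w P\w N/\w N$ have class at most two. Then
\begin{enumerate}
\item[(a)] $\w P$ has class at most two;
\item[(b)] $c(N)=c(\w N)$ and $d(N)=d(\w N)$;
\item[(c)] if $N$ is non-abelian, then $P'=[Q,P]$.
\end{enumerate}
\end{thm}

\subsection{Case 1: $N$ is non-abelian}

Write $N=T_1\times\dots\times T_n$ with $T_i\cong T$ simple, and $Q_i=P\cap T_i$. Note that $C_G(N)=1$. Let $A\leq\Aut(T)$ be the group induced by $N_G(T_1)$, and let $a$ be the $p$-part of $|A:T|$. We use the same notation, with tildes, in $\w G$.

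\step{Step 1: The theorem holds if $p$ is odd.}
If $x\in P$ moved $T_i$, then $[u,x,x]$ would have component $u$ in $T_i$ for each $u\in Q_i$. So $P$ normalises every $T_i$, and by Corollary~\ref{Kernel} the same holds in $\w G$.

Let $P_i$ be the image of $P$ in $\Aut(T_i)$, which is isomorphic to a Sylow $p$-subgroup of $A$. By Lemma~\ref{SimpleOdd} each $P_i/Q_i$ is cyclic of order $a$, so $P/Q$ is abelian of exponent $a$. Likewise $\w P/\w Q$ has exponent $\w a$, and Theorem~\ref{KSthm} for $G/N$ gives $a=\w a$.

As $\Out(T)$ has cyclic Sylow $p$-subgroups, the pairs $(P_i,Q_i)$ and $(\w P_i,\w Q_i)$ are isomorphic. Since $\w P$ embeds in $\prod\w P_i$, this gives (a) and (b). Finally $P_i'=[Q_i,P]$, which gives (c).

\step{Step 2: The theorem holds if $p=2$ and $Q$ is non-abelian.}
As in Lemma~\ref{Comp}, $P$ normalises each $T_i$. By Lemma~\ref{SimpleTwo} we have $P=QC_P(Q)$ with $C_P(Q)$ abelian, so $P=QZ(P)$. Thus every $2$-element of $G/N$ is the image of a $2$-central element, and this property is shared.

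A $2$-central element of $\w G$ normalises each $\w T_i$, and induces on it an element of the normal subgroup $TC_{\Aut(T)}(Q_1)$ of $\Aut(T)$. Hence so does every element of $\w P$. It follows that $\w P=\w QC_{\w P}(\w Q)=\w QZ(\w P)$. As $\w Q\cong Q$, all three statements follow.

\step{Step 3: A reduction for $p=2$ and $Q$ abelian.}
Here $P$ can move the factors; an example is $A_5\wr A_5$ with the top group acting on six points. For a $P$-orbit $\Delta$ on the factors, let $P_\Delta$ and $Q_\Delta$ be the groups induced by $P$ and $Q$ on their product. We claim that
\begin{equation}\label{Index}
|P_\Delta:Q_\Delta|\leq2\quad\text{for every orbit }\Delta.
\end{equation}
If $x\in P$ moves $T_i\in\Delta$, then $[Q_i,x]\leq Z(P)$ shows that $|\Delta|=2$ and that $N_P(T_i)$ centralises $Q_\Delta$. So $N_P(T_i)$ induces inner automorphisms on both factors, by Lemma~\ref{SimpleTwo}. If $|\Delta|=1$, then $Q_\Delta$ is a free module for $P_\Delta/Q_\Delta$ with quadratic action. This proves \eqref{Index}.

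Conversely, as $Q$ is elementary abelian, \eqref{Index} implies that $P$ has class at most two and that $P'=[Q,P]$. It also implies that $P/Q$ is elementary abelian. Hence so is $\w P/\w Q$, and therefore $a,\w a\leq2$.

As $\Out(T)$ is cyclic, characters of $N$ and $\w N$ of weight one extend to their inertia groups. By Lemma~\ref{Orbits} and Proposition~\ref{Hamming}, the permutation characters on their orbits are shared. By Lemma~\ref{SimpleTwo} there is such an orbit of length $2n$ if and only if $a=2$, so $a=\w a$. There is always one of length $n$, as in Corollary~\ref{Kernel}.

Fix such an orbit $\Omega$ of length $an$, with permutation character $\pi$. A $2$-element fixes a point of $\Omega$ supported on $T_i$ exactly when it normalises $T_i$ and induces an inner automorphism on it. So \eqref{Index} says that all $P$-orbits on $\Omega$ have length at most $2$, and similarly in $\w G$. By Lemma~\ref{Average} for $G/N$, the number $r$ of $P$-orbits on $\Omega$ is shared.

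If $a=2$, then $P$ has no fixed point on the transitive set $\Omega$ of even size. So equality holds throughout \eqref{Index}, and $c(N)=d(N)=|Q|^{1/2}$. If $a=1$, then $c(N)=|Q_1|^r$ and $d(N)=|Q_1|^{n-r}$. It therefore only remains to prove the next step.

\step{Step 4: The orbits of $\w P$ on $\w\Omega$ have length at most $2$.}
If $a=2$, then $\w P$ has $r=n$ orbits on $2n$ points and fixes none of them, so we are done.

Let $a=1$, and identify $\Omega$ with the set of factors. Put $K=G/N$ and $S=P/Q$. Take an involution $\w s$ in $\w S=\w P/\w Q$, corresponding to $s\in S$. It is enough to show that $\w S$ stabilises every $2$-cycle $\delta$ of $\w s$.

Let $X$ and $Y$ be the kernels of the actions of $C=C_K(s)$ and $\w C=C_{\w K}(\w s)$ on the $2$-cycles of $s$ and $\w s$. An element $y\in C$ of odd order lies in $X$ if and only if it fixes all points moved by $s$, that is
\[
\pi(y)-\pi(sy)=n-\pi(s).
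\]
The same holds for $Y$. As $S\leq X$, Proposition~\ref{Blocks} shows that $\w SY/Y$ is normal in $\w C/Y$.

Next, choose $x\in P$ over $s$ which centralises every factor that it normalises. On each $2$-cycle $\{T_i,T_i^x\}$ the component of $x^2$ is $tt^x$ for some $t\in Q_i$. Replacing $x$ by $xt^{-1}$ for each $2$-cycle, we obtain $x^2=1$.

Suppose $u=xx^g$ is a $2$-element of $N$ of weight two. Then $x^g\in xN$, so $u$ is trivial on the factors fixed by $s$. As $x$ inverts $u$, the support of $u$ is a $2$-cycle of $s$, and thus is $P$-invariant. Since $T$ has a single class of involutions, $u$ is $2$-central. So every $2$-element of $N$ of weight two in $(x^G)^{-1}x^G$ is $2$-central, and this property is shared.

Now take $\w x$ over $\w s$, and an involution $t$ in one of the two factors in $\delta$. Then $\w x^{-1}\w x^{\,t}=t^{\w x}t$ is an involution with support $\delta$, so it is $2$-central. Hence the stabiliser of $\delta$ has odd index in $\w K$. It contains $\w s$ and has abelian Sylow $2$-subgroups, so it contains a Sylow $2$-subgroup of $\w C$. As $\w SY/Y$ is normal in $\w C/Y$, the group $\w S$ stabilises $\delta$.

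\subsection{Case 2: $N$ is abelian}

Note that $O_{p'}(G)=1$. Put $L=O^{p'}(G)$ and $E=E(G)$, and let $V$ be generated by the $p$-central elements of $O_p(G)$. Then $\w V$ has the same description in $\w G$.

\step{Step 1: $V$ is an indecomposable quadratic module, and $P'\leq(P\cap E)'V$.}
Both $V$ and $\w V$ are abelian, as they lie in the centres of $O_p(G)$ and $O_p(\w G)$. They are indecomposable since $N$ and $\w N$ are the only minimal normal subgroups, and $V$ is quadratic since $P$ has class at most two.

No component is simple, as otherwise there would be a non-abelian minimal normal subgroup. So Lemma~\ref{Comp} gives $P=(P\cap E)C_P(E)$. In particular $Z(E)\leq Z(L)$. The group $C_P(E)'\leq Z(P)$ centralises $F^*(G)$, so it lies in $O_p(G)$ and hence in $V$.

\step{Step 2: The theorem holds if $[N,L]=1$.}
Part (b) is clear from Lemma~\ref{Cent}. Put $Z=Z(L)=C_V(L)$. If $p$ is odd, then $V=Z$ by Proposition~\ref{QuadOdd}. If $p=2$, then $O_{2'}(L/C_L(V))$ has non-trivial fixed points on the indecomposable module $V$. It is therefore trivial, and Proposition~\ref{QuadTwo}(1) applies. In both cases $C_{V/Z}(P)=[V/Z,P]$.

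Let $E_0$ be the product of the components whose simple quotients have non-abelian Sylow $p$-subgroups, and put $D=E_0V$. By Step 1, $G/D$ has abelian Sylow $p$-subgroups. As $D/Z=E_0Z/Z\times V/Z$, Lemma~\ref{Comp} gives
\[
Z(P/Z)\cap D/Z\leq P'Z/Z\leq Z(P)/Z.
\]
Thus an element of $D$ whose image in $G/Z$ is $p$-central is itself $p$-central. This property is shared, and $\w Z=Z(\w L)$ by Lemma~\ref{Cent}.

Let $x\in\w P'$. Then $x\in\w D$ by Theorem~\ref{KSthm}, and $x\w Z\in Z(\w P/\w Z)$ by hypothesis. So $x$ is $p$-central. Let $C/\w Z$ be the centraliser of $x\w Z$ in $\w L/\w Z$. The map $g\mapsto[x,g]$ is a homomorphism from $C$ to the $p$-group $\w Z$, and its kernel $C_{\w L}(x)$ has $p'$-index. Hence it is trivial. As $\w P\leq C$, we get $x\in Z(\w P)$.

\paragraph{}
From now on $[N,L]\neq1$. Then $Z(L)=1$, and so $E=1$. By Step 1, $G/V$ has abelian Sylow $p$-subgroups, and hence so does $\w G/\w V$.

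\step{Step 3: Part (a) holds if $O_{p'}(G/V)=1$.}
By Theorem~\ref{KSthm}, $L$ induces on $V$ a direct product $T_1\times\dots\times T_n$ of non-abelian simple groups. So $p=2$ by \eqref{Pairs}, and $V$ is a direct sum of natural modules for the $T_i$ by Proposition~\ref{QuadTwo}. As $|G:L|$ is odd, $V$ is a semisimple $G$-module, so $V=N$. Thus $\prod T_i$ is a minimal normal subgroup of odd index in $G/C_G(N)$, with $T_i\cong SL_2(2^f)$.

If $y\in\prod T_i$ has odd order and weight $j$, then $|[N,y]|=|N|^{j/n}$. By Lemma~\ref{Cent} and Proposition~\ref{Hamming}, the same holds for $\prod\w T_i$ acting on $\w N$. So for any elements $y_i\in\w T_i$ of order $3$ we have
\[
\w N=[\w N,y_1\cdots y_n]=[\w N,y_1]\oplus\dots\oplus[\w N,y_n].
\]
Hence $y_j$ centralises $[\w N,y_i]$ for $j\neq i$. Varying $y_j$, so does $\w T_j$. Moreover $[\w N,y_i]$ is the common fixed space of the $y_j$ with $j\neq i$, and so is $\w T_i$-invariant. By Higman's theorem it is a sum of natural modules. Thus $\w P$ centralises $[\w N,\w P]$.

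Finally $P'\leq C_N(P)=[N,P]$. As $\w P'\leq\w N$, Lemma~\ref{Orbits} gives $\w P'=[\w N,\w P]\leq Z(\w P)$.

\paragraph{}
In Steps 4 and 5 we assume $O_{p'}(G/V)\neq1$. Let $M_0$ be a complement to $V$ in the preimage of this group. As $O_{p'}(G)=1$ and $V$ is indecomposable, $C_V(M_0)=1$. The Frattini argument gives $G=V\rtimes K$ with $K=N_G(M_0)$, and $K$ acts faithfully on $V$. In the same way $\w G=\w V\rtimes\w K$.

We may write $P=VS$ and $\w P=\w V\w S$, with $S\leq K$ and $\w S\leq\w K$ elementary abelian. For (a) we must show that $\w S$ centralises $[\w V,\w s]$ for each $\w s\in\w S$. Since $[V,s]\leq Z(P)$ for $s\in S$, Lemma~\ref{Split} shows that
\begin{equation}\label{Central}
\text{every element of $[\w V,\w s]$ is $p$-central.}
\end{equation}

\step{Step 4: Part (a) holds if $p=2$.}
Let $s\in S$ correspond to $\w s$. Let $X$ and $Y$ be the kernels of the actions of $C=C_K(s)$ on $[V,s]$ and of $\w C=C_{\w K}(\w s)$ on $[\w V,\w s]$. As $[V,s]\cong V/C_V(s)$, an element $y\in C$ of odd order lies in $X$ if and only if
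\[
|C_V(y):C_V(sy)|=|V:C_V(s)|.
\]
The same holds for $Y$, and these indices are shared by Lemma~\ref{Split}. As $S\leq X$, Proposition~\ref{Blocks} shows that $\w SY/Y$ is normal in $\w C/Y$.

Let $z\in[\w V,\w s]$. Then $\w s$ inverts $z$, while $C_{\w K}(z)$ has odd index by \eqref{Central}. So $\w s$ centralises $z$. A Sylow $2$-subgroup of $C_{\w K}(z)$ containing $\w s$ is then a Sylow subgroup of $\w C$. Hence $\w S$ centralises $z$.

\step{Step 5: Part (a) holds if $p$ is odd.}
By Proposition~\ref{QuadOdd}, $V=V_1\oplus\dots\oplus V_n$ is semisimple for $L$, and so for $G$. Thus $V=N$, and $K$ permutes the $V_i$ transitively. As $|V_1|\geq9$, Proposition~\ref{Hamming} gives a matching decomposition $\w V=\w V_1\oplus\dots\oplus\w V_n$.

For a $p$-element $s$ of $K$ or $\w K$, the generating function for the weights of the $s$-invariant linear characters of $V$ or $\w V$ is
\[
\prod\bigl(1+(c-1)\xi^\ell\bigr).
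\]
Here the product runs over the cycles of $s$ on the summands, $\ell$ is the length of the cycle, and $c>1$ is the number of fixed points of $s^\ell$ on one summand in it. This polynomial is shared, by Lemma~\ref{Orbits} and Proposition~\ref{Hamming}. In $K$ we always have $\ell=1$, whereas a factor with $\ell\geq3$ has a non-real root. So $\w s$ normalises every $\w V_i$, and the multiset of the numbers $c$ is shared. In particular $\w s$ either centralises $\w V_1$ or has $|V_1|^{1/2}$ fixed points on it.

Let $H$ be the group induced by $O^{p'}(K)$ on $V_1$, and let $R$ be the image of $S$, of order $q$. For a set $\mathcal A$ of $p$-elements of $H$ which is normalised by $R$, let $\mu(\mathcal A)$ be the proportion of $h\in H$ with $h_p\in\mathcal A$. Counting the fixed points of $R$ on these elements gives
\[
|H|\,\mu(\mathcal A)\equiv|\mathcal A\cap R|\,|C_H(R):R|\pmod p.
\]
So $q\mu(\mathcal A)$ is a $p$-adic unit if and only if $p$ does not divide $|\mathcal A\cap R|$. The same holds for the analogous $\w H$, $\w R$ and $\w q$.

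Now $\mu(\{1\})$ is the average, over $g\in O^{p'}(K)$, of the proportion of summands centralised by $g_p$. It is therefore shared, and so $q=\w q$.

Suppose $q=3$. For $0\neq z\in C_{V_1}(R)$ let $\mathcal A_z$ be the set of $p$-elements $t\in H$ with $z\in[V_1,t]$. Then $\mu(\mathcal A_z)$ is the average of $|[V,g_p]\cap z^G|/|z^G|$ over $g\in O^{p'}(K)$, which is shared by Lemma~\ref{Split}. By Proposition~\ref{QuadOdd} we have $|\mathcal A_z\cap R|=2$.

Any non-zero $\w z\in C_{\w V_1}(\w R)$ is $p$-central of weight one, and so corresponds to such an element $z$. Hence $\mathcal A_{\w z}\cap\w R$ is not empty. This shows $C_{\w V_1}(\w R)\leq[\w V_1,\w R]$. Both groups have order $|V_1|^{1/2}$, so they are equal and $\w R$ acts quadratically.

Suppose $q\geq5$. Then $O^{p'}(K)$ is a central extension of a direct product of copies of $PSL_2(q)$ by a $p'$-group. By Lemma~\ref{Cent}(1) and Theorem~\ref{KSthm}, so is $O^{p'}(\w K)$. Thus $\w H$ is $SL_2(q)$ or $PSL_2(q)$, and $\w V_1$ is a semisimple $\F_p\w H$-module.

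In an absolutely irreducible module, the fixed points of a Sylow subgroup opposite to $\w R$ form the lowest weight space, which complements the commutator space of $\w R$ \cite[Section 2.8]{GLS}. So no non-zero vector of $[\w V_1,\w R]$ is fixed by a Sylow $p$-subgroup other than $\w R$. By \eqref{Central}, $\w R$ again acts quadratically.

The same argument applies to every $\w V_i$, and (a) is proved.

\step{Step 6: Part (b) holds.}
By (a), the hypotheses on $G$ now hold for $\w G$ as well. If $p$ is odd, then all four numbers in (b) equal $|N|^{1/2}$, by Proposition~\ref{QuadOdd}. If $p=2$ and $O_{2'}(L/C_L(N))=1$, which is a shared property, then the same follows from Proposition~\ref{QuadTwo}(1).

In the remaining case we are in the situation of Step 4. Also $O_{2'}(L/C_L(V))\neq1$, as otherwise $L/C_L(N)$ would be a direct product of non-abelian simple groups. So Proposition~\ref{QuadTwo}(2) applies to $V$, and likewise to $\w V$. Taking $U=N$ gives $c(N)d(N)=|N|$. Taking $U=V$ and $U=V/N$, and using Lemmas~\ref{Split} and \ref{Average}, shows that
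\[
|P'\cap N|=|[V,S]|\,/\,|[V/N,S]|
\]
is shared. By Lemma~\ref{Green}, $P'\cap N$ is either $[N,P]$ or $C_N(P)$. By Lemma~\ref{Orbits}, the first alternative holds in $G$ if and only if it holds in $\w G$. So one of $c(N)$ and $d(N)$ is shared, and hence both are.

\paragraph{}
This completes the proof of Theorem~\ref{Mono}.

\subsection{Recovering the class, $|P'|$ and $|Z(P)|$}\label{Recover}

Let $G$ now be any finite group such that $P$ has class at most two. We may assume $O_{p'}(G)=1$ and $G\neq1$.

\step{Step 1: $\w P$ has the same class as $P$.}
By induction on $|G|$, the Sylow $p$-subgroups of all proper quotients of $\w G$ have class at most two. If $\w G$ has two minimal normal subgroups, then it embeds in the direct product of two such quotients. Otherwise Theorem~\ref{Mono} applies. So $\w P$ has class at most two, and by Theorem~\ref{KSthm} it is abelian exactly when $P$ is.

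\paragraph{}
Fix a chief series of $G$ through $O_p(G)$ and $F^*(G)$. By Lemma~\ref{Cent}, the corresponding series passes through $O_p(\w G)$ and $F^*(\w G)$. Let $N=X/Y$ be a factor of order divisible by $p$, and put $Q=(P\cap X)Y/Y$. It is enough to show that the orders of
\[
D_N=(P'\cap X)Y/Y\qquad\text{and}\qquad Z_N=(Z(P)\cap X)Y/Y
\]
are shared. Both are $N_G(P)$-invariant subgroups between $[Q,P]$ and $C_Q(P)$.

Choose $J\unlhd G$ maximal subject to $J\cap X=Y$. Then $XJ/J$ is the unique minimal normal subgroup of $G/J$, and it is $G$-isomorphic to $N$. So $c(N)$ and $d(N)$ are shared, by Theorem~\ref{Mono}.

\step{Step 2: $|D_N|$ is shared.}
If $N$ is non-abelian, then Theorem~\ref{Mono}(c) for $G/J$ gives $D_N=[Q,P]$, and the same holds in $\w G$. If $N$ is abelian and $[N,P]=1$, we apply Lemma~\ref{Orbits} to $G/Y$. Otherwise $D_N$ is $[N,P]$ or $C_N(P)$ by Lemma~\ref{Green}, and Lemma~\ref{Orbits} shows that the first alternative is shared.

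\step{Step 3: $|Z_N|$ is shared.}
By Burnside's fusion lemma, elements of $C_Q(P)$ which are conjugate in $G/Y$ are conjugate under $N_G(P)$. So $Z_N$ consists of those elements of $C_Q(P)$ which are images of $p$-central elements of $X$. If $N$ is abelian and $[N,P]=1$, this describes $Z_N$ as a shared union of classes.

In general it shows that $Z_N=C_Q(P)$ if and only if every $p$-central element of $G/Y$ in $N$ is such an image. This property is shared. When it fails and $N$ is abelian with $[N,P]\neq1$, Lemma~\ref{Green} gives $|Z_N|=d(N)$ in both groups. It remains to show that for non-abelian $N$ we have $Z_N=C_Q(P)$ or $Z_N=1$.

Suppose $Y\geq F^*(G)$. The elements of $G$ which centralise $O_p(G)$ and normalise every component form a normal subgroup containing $Z(P)$. Its image in $G/F^*(G)$ is soluble by the Schreier conjecture, so $Z_N=1$.

Otherwise $X$ is a central product of $Y$ and a conjugacy class of components. If these are simple, then the product is direct and $Z_N=C_Q(P)$. If not, Lemma~\ref{Comp} applies. When $Q$ is abelian it gives $Z_N=1$. When $Q$ is non-abelian it gives $C_Q(P)\leq Q'\leq Z_N$.

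\paragraph{}
Multiplying over the chief series gives $|P'|=|\w P'|$ and $|Z(P)|=|Z(\w P)|$. This proves Theorem~\ref{Main}.

\end{document}
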